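# Approximate Capacity of the MIMO Interference Channel with Output Feedback and Delayed CSIT, and Its Degrees of Freedom without CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user fading multiple-input multiple-output (MIMO) interference channel (IC) with output feedback. With delayed channel state information at the transmitters (CSIT), the capacity region is determined to within $N_1+N_2+2\max(N_1,N_2)$ bits per user, where $N_1,N_2$ are the numbers of receive antennas. This holds at every power, for every fading law with a finite logarithmic moment, and for both local and global feedback. For independent coefficients with bounded densities and finite variances, we give a closed-form constant-gap approximation that is uniform in the four link strengths. For the same class we then remove the CSIT, and find the degrees of freedom (DoF) regions with local and with global output feedback for all antenna numbers. This settles a problem left open by Vaze and Varanasi. It also shows that, without CSIT, local feedback can be strictly weaker than global feedback.

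## I. Introduction

Over a fast fading link, whatever a transmitter learns about the channel is out of date when it arrives. Maddah-Ali and Tse [3] discovered that such knowledge can nevertheless raise the DoF of a broadcast channel. For the two-user MIMO IC, the DoF region is known with delayed CSIT [4] and with no CSIT [5]. Tandon, Mohajer, Poor and Shamai [1], and independently Vaze and Varanasi [2], found the region when delayed CSIT is combined with output feedback. They also showed that local feedback, from each receiver to its own transmitter, gives the same region as global feedback.

This result leaves two questions. The first concerns finite power and unequal link strengths. Constant-gap results with feedback are known for static channels: 2 bits with single antennas [6], and $N_1+N_2+\max(N_1,N_2)$ bits in general [7]. Under fading, Sebastian, Karakus and Diggavi [8] treat single antennas, with a gap that depends on the fading law and is infinite for bursty links. Related results cover the binary fading IC [9], the Rayleigh broadcast channel with single-antenna receivers [10], and the generalized DoF of the MIMO Z-channel with delayed CSIT [11].

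The second question is whether the delayed CSIT is needed. For Rayleigh fading, [2, Corollary 2] shows that global output feedback alone suffices unless $\min(M_1,N_1)>N_2>M_2$ or the mirror condition holds, where $M_1,M_2$ are the numbers of transmit antennas. The remaining cases are posed there as an open problem. The region with local output feedback alone is defined in [1] and, to our knowledge, has not been determined. This paper answers both questions.

Several of our tools are borrowed. The outer bound with delayed CSIT uses the cognitive enhancement of [1]. The matching scheme is noisy network coding with superposition [12, Theorem 3], applied to the two interference signals. Forwarding quantized signals is also the basis of [13], [14], and retransmitting overheard outputs goes back to [2], [3], [15].

The converse without CSIT combines the $\log\log P$ behavior of noncoherent channels [16] with a conditionally independent copy, a device familiar from [17]. Its guiding fact, that distant inputs rarely collide at a receiver, also underlies aligned image sets [18]. Lemma 1 adapts the energy method used for projection theorems [19].

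## II. MIMO IC with Feedback

Transmitter $m\in\{1,2\}$ has $M_m$ antennas and a uniform message $W_m$ for Receiver $m$, which has $N_m$ antennas. The messages are independent. At time $i$,
$$Y_m(i)=H_{m1}(i)X_1(i)+H_{m2}(i)X_2(i)+Z_m(i),$$
with independent $\mathcal{CN}(0,1)$ noise entries. We use the block power constraint $\frac1n\sum_i\mathbb E|X_m(i)|^2\le P$. The receivers know all channel matrices. Logarithms are in base 2.

Put $M=M_1+M_2$ and $N=N_1+N_2$, and stack the equations as $Y=HX+Z$. The $m$th block row of $H$ is $H_m$, and its $m$th block column is $H_{\cdot m}$. Throughout, $\ell=3-m$ and
$$p_m=\min(M_m,N_m),\qquad k_m=\min(M_m,N_\ell),\qquad \mu_m=\min(M_m,N).$$

We always assume A1, and we assume A2 only where stated.

- **A1:** The matrices $H(i)$ are i.i.d. in time and independent of the messages and noise, and $\mathbb E\log(1+\|H\|)<\infty$.
- **A2:** $H_{jm}=\sqrt{g_{jm}}\,\bar H_{jm}$ for constants $g_{jm}\ge0$. The entries of $\bar H$ are independent, with bounded densities on $\mathbb C$ and finite second moments. Their laws may differ.

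Following [1], we consider four configurations, according to what $X_m(i)$ may depend on.

- Local feedback (FB): $(W_m,Y_m^{i-1})$.
- Global feedback (GFB): $(W_m,Y^{i-1})$.
- Local feedback and delayed CSIT (FB,d): $(W_m,Y_m^{i-1},H^{i-1})$.
- Global feedback and delayed CSIT (GFB,d): $(W_m,Y^{i-1},H^{i-1})$.

The capacity region $\mathcal C$ is the closure of the set of achievable rate pairs. The DoF region consists of the limits of $(R_1,R_2)/\log P$, with $(R_1,R_2)\in\mathcal C$, as $P\to\infty$. Two regions are *within $\Gamma$ bits* if, whenever $(R_1,R_2)$ lies in either one, $((R_1-\Gamma)^+,(R_2-\Gamma)^+)$ lies in the other.

Under A2, the determinant of each square submatrix of $\bar H$ has an integrable log-modulus. This follows by induction on the size, because an entry $\xi$ with bounded density satisfies $\mathbb E\log|a\xi+b|\ge\log|a|-O(1)$. Inverses and pseudo-inverses of submatrices therefore have finite logarithmic moments. We use this without further comment.

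## III. Main Results and Discussion

A *triple* $\tau=(Q,\pi_1,\pi_2)$ consists of an $M\times M$ covariance matrix $Q$ whose diagonal blocks satisfy $\operatorname{tr}Q_{mm}\le P$, and laws $\pi_m$ of pairs $(U_m,X_m)$ with $\mathbb E|X_m|^2\le P$. Taking these pairs independent of $(H,Z)$, define
$$\begin{aligned}
A_m&=I(X_m;H_{\cdot m}X_m+Z\mid U_m,H),\\
B_m&=I(X_m;H_{\ell m}X_m+Z_\ell\mid U_m,H),\\
C_m&=\mathbb E\log\det(I+H_mQH_m^\dagger),\\
r_m(\tau)&=\min\{A_m,\;C_m-B_\ell\}.
\end{aligned}$$
Let $\mathcal O$ be the closure of the set of nonnegative pairs with $R_1\le r_1(\tau)$ and $R_2\le r_2(\tau)$ for some $\tau$.

**Theorem 1.** *Let $\Gamma=N_1+N_2+2\max(N_1,N_2)$. Under A1, $\mathcal C^{\rm GFB,d}\subseteq\mathcal O$, and for every triple $\tau$,*
$$\big((r_1(\tau)-\Gamma)^+,\ (r_2(\tau)-\Gamma)^+\big)\in\mathcal C^{\rm FB,d}.$$
*Hence $\mathcal C^{\rm FB,d}$, $\mathcal C^{\rm GFB,d}$ and $\mathcal O$ are within $\Gamma$ bits of one another.*

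The links may be correlated, discrete, bursty or rank deficient. With single antennas the gap is 4 bits for all such laws.

Under A2 the optimization over $\tau$ can be carried out. Let $s_{jm}=\log(1+g_{jm}P)$ and
$$\begin{aligned}
a_m&=p_m(s_{mm}-s_{\ell m})^+,\qquad b_m=k_ms_{\ell m},\\
e_m&=b_m+(\mu_m-k_m)\min(s_{mm},s_{\ell m}),\\
c_m&=\max\{xs_{m1}+ys_{m2}:\ 0\le x\le M_1,\ 0\le y\le M_2,\ x+y\le N_m\}.
\end{aligned}$$

**Theorem 2.** *Under A2, $\mathcal C^{\rm FB,d}$ and $\mathcal C^{\rm GFB,d}$ are within a constant number of bits of the set of nonnegative pairs that satisfy, for some $t_1,t_2\in[0,1]$,*
$$R_m\le\min\{a_m+t_me_m,\ c_m-t_\ell b_\ell\},\qquad m=1,2.\tag{1}$$
*The constant depends only on the antenna numbers and the law of $\bar H$.*

Substituting arbitrary exponents for the $s_{jm}$ gives the generalized DoF region. When all $g_{jm}=1$, eliminating $t_1,t_2$ shows that $\mathrm{DoF}^{\rm FB,d}=\mathrm{DoF}^{\rm GFB,d}$ is given by
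$$0\le d_m\le\mu_m,\qquad d_\ell+\frac{k_m}{\mu_m}d_m\le\min(N_\ell,M),\qquad m=1,2.\tag{2}$$
This is the region of [1, Theorem 1]. Our third result removes the CSIT.

**Theorem 3.** *Assume A2 with all $g_{jm}=1$, and label the users so that $N_1\ge N_2$.*

*(a) If $M_1\le N_2$ or $M_2\ge N_1$, then $\mathrm{DoF}^{\rm FB}$ and $\mathrm{DoF}^{\rm GFB}$ both equal the region (2).*

*(b) Otherwise, $\mathrm{DoF}^{\rm GFB}$ is the set of nonnegative pairs that satisfy, for some $t\in[0,1]$,*
$$d_1+d_2\le N_1,\tag{3}$$
$$d_2\le p_2(1-t),\tag{4}$$
$$d_1+d_2\le N_2(1-t)+\mu_1t.\tag{5}$$
*The region $\mathrm{DoF}^{\rm FB}$ is obtained by requiring in addition, for the same $t$,*
$$d_1+2d_2\le(M_2+N_2)(1-t)+N_1t.\tag{6}$$

**Corollary 1.** *In the setting of Theorem 3,*
$$\begin{aligned}
\mathrm{DoF}^{\rm GFB}\ne\mathrm{DoF}^{\rm GFB,d}&\iff\min(M_1,N_1)>N_2>M_2,\\
\mathrm{DoF}^{\rm FB}\ne\mathrm{DoF}^{\rm GFB}&\iff M_1>N_1>\max(M_2,N_2).
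\end{aligned}$$

*Proof.* Both conditions fall under case (b). In that case (2) reads $d_2\le p_2$, $d_1+d_2\le N_1$ and $d_1/\mu_1+d_2/N_2\le1$. If $N_1=N_2$, every such pair satisfies (3)–(6) with $t=0$. So let $N_1>N_2$.

For global feedback the best choice is $t=1-d_2/p_2$, which gives (2) when $M_2\ge N_2$. When $M_2<N_2$ and $d_2=M_2$, it gives $d_1\le N_2-M_2$. Region (2) allows the larger value $\min\{N_1-M_2,\ \mu_1(N_2-M_2)/N_2\}$.

If $M_1\le N_1$, adding (4) and (5) gives (6). If $M_1>N_1$, put $t^*=(N_1-N_2)/(\mu_1-N_2)<1$. The pair $d_2=p_2(1-t^*)$, $d_1=N_1-d_2$ satisfies (3)–(5) exactly for $t=t^*$. There (6) reduces to $N_1\le\max(M_2,N_2)$, which is false. ∎

Thus delayed CSIT strictly helps in every case left open in [2].

Section IV proves the achievability part of Theorem 1 and illustrates Theorem 3. The remaining proofs are in the Appendix.

## IV. Coding for the MIMO IC with Feedback

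### A. Local Feedback and Delayed CSIT

Each transmitter can reconstruct both interference signals up to noise. It quantizes them and sends the index in the next block, superposed with its message.

*Input law.* Fix $\tau$ and $\nu>2$. After rescaling, the noise variance is $\nu$ and the power limit is $\nu P$. Take $(\tilde U_m,\tilde X_m)\sim\pi_m$ and $V_m\sim\mathcal{CN}(0,Q_{mm})$, all independent, and set
$$U_m=(\tilde U_m,V_m),\qquad X_m=\tilde X_m+V_m.$$
Then $\mathbb E|X_m|^2\le2P<\nu P$. After a channel use, Transmitter $m$ knows $O_m\in\mathbb C^N$, where
$$O_1=(Y_1-H_{11}X_1,\ H_{21}X_1),\qquad O_2=(H_{12}X_2,\ Y_2-H_{22}X_2).$$
These satisfy
$$O_2=O_1+(-Z_1,Z_2).\tag{7}$$
Let $\hat O_m$ be $O_m$ plus independent $\mathcal{CN}(0,\nu I)$ noise. Put $I_m=I(O_m;\hat O_m)$, which is finite by A1, and $L_m=\lceil2^{n(I_m+\epsilon)}\rceil$.

*Codebooks.* We use $T$ blocks of length $n$, with independent codebooks. In each block, for each $j\le L_m$, draw:

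- a word $u_m(j)$, i.i.d. from the law of $U_m$;
- for each of the $2^{nTR_m}$ messages $w$, a word $x_m(j,w)$ from $P_{X_m|U_m}$ given $u_m(j)$;
- for each $j'\le L_m$, a word $\hat o_m(j,j')$, i.i.d. from the law of $\hat O_m$.

*Encoding.* Set $j_{m,0}=1$. In block $b$, Transmitter $m$ sends $x_m(j_{m,b-1},W_m)$. A word that violates the power limit is replaced by zero, which happens with vanishing probability.

The transmitter then scans the words $\hat o_m(j_{m,b-1},\cdot)$. Let $\lambda$ be the ratio $dP^n_{\hat O_m|O_m}/dP^n_{\hat O_m}$ at the current word, and let $\lambda_0=2^{n(I_m+\epsilon/2)}$. The word is accepted with probability $(\lambda/\lambda_0)\mathbf 1\{\lambda\le\lambda_0\}$. The index $j_{m,b}$ is the first one accepted, or 1 if there is none.

An accepted word has the test-channel law conditioned on $\lambda\le\lambda_0$. The probability of this event tends to one by the law of large numbers. Since $L_m/\lambda_0\to\infty$, some word is accepted with probability tending to one. Hence the true variables of each block are, up to vanishing total variation, i.i.d. with the law above.

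*Decoding at Receiver 1.* For $S\subseteq\{1,2\}$, consider the conditional law of $(X_1,U_S,\hat O_S)$ given $(U_{S^c},\hat O_{S^c},Y_1,H)$. Let $\iota_S$ be its log-likelihood ratio with respect to
$$P_{X_1,U_S|U_{S^c}}\times\prod_{m\in S}P_{\hat O_m}.\tag{8}$$
The receiver seeks a unique $w$ for which some pair of index sequences passes the following test: in every block and for every $S$, the sum of $\iota_S$ over the block is at least $n(\mathbb E\iota_S-\epsilon)$. The true message and indices pass with probability tending to one.

Condition on the messages, channels, noise and acceptance coins, on the words $u_m,x_m$ selected by the encoders, and on the lists they scanned. Consider a wrong $w$ and candidate index sequences. In block $b$, let $S$ be the set of users whose candidate $j_{m,b-1}$ is wrong. The candidate words $(x_1,u_S,\hat o_S)$ then have the law (8), independently across blocks, and the other arguments of $\iota_S$ are fixed. By Markov's inequality, the block passes with probability at most $2^{-n(\mathbb E\iota_S-\epsilon)}$. So the probability that some wrong message passes is at most
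$$2^{nTR_1}L_1L_2\Big(\sum_S2^{-n(\mathbb E\iota_S-\epsilon)}\prod_{m\in S}L_m\Big)^T.$$
Taking $T$ large and $\epsilon$ small, it suffices that $R_1<\min_SJ_S$, where
$$\begin{aligned}
J_S&=\mathbb E\iota_S-\sum_{m\in S}I_m\\
&=I(X_1,U_S;Y_1,\hat O_{S^c}\mid U_{S^c},H)\\
&\quad-\big[h(\hat O_S\mid X_1,U_1,U_2,\hat O_{S^c},Y_1,H)-|S|N\log(\pi e\nu)\big].
\end{aligned}$$

*Evaluation.* The variables $(X_1,Y_1,H)$ determine $O_1$. By (7), the bracket is at most $0$ if $2\notin S$, and at most $N$ otherwise.

From $(Y_1,\hat O_2)$ one can form $H_{\cdot1}X_1$ plus white noise of variance $2\nu$. From $(Y_1,\hat O_1)$ one can do the same with variance $\nu$. Raising the noise variance from 1 to $v$ lowers $A_1$ by at most $N\log v$, since it does not lower the output entropy. Thus
$$J_S\ge A_1-N\log(2\nu)\qquad\text{for }S\ne\{1,2\}.$$
For the remaining set, $Q\preceq2\operatorname{diag}(Q_{11},Q_{22})$ gives
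$$\begin{aligned}
J_{\{1,2\}}&\ge I(X_1,X_2;Y_1\mid H)-I(X_2;Y_1\mid X_1,U_2,H)-N\\
&\ge\mathbb E\log\det\big(I+\nu^{-1}H_1\operatorname{diag}(Q_{11},Q_{22})H_1^\dagger\big)-B_2-N\\
&\ge C_1-B_2-N-N_1\log(2\nu).
\end{aligned}$$
As $\nu\downarrow2$, the limits of these lower bounds are all at least $r_1(\tau)-\Gamma$.

Receiver 2 is symmetric. A user of rate zero runs the same encoder with a single message. Fixing good codebooks and coins proves the achievability part of Theorem 1. ∎

**Remark 1:** Transmitter $m$ uses only its own outgoing matrices $H_{\cdot m}$. The rest of the delayed CSIT is worth at most $\Gamma$ bits.

### B. The $(6,2,4,3)$-IC without CSIT

Take $(M_1,M_2,N_1,N_2)=(6,2,4,3)$, the example of [1]. Every region below satisfies $d_2\le2$ and $d_1+d_2\le4$. The five regions increase strictly down the table.

| Configuration | Additional bound |
|---|---|
| No feedback, no CSIT [5] | $2d_1+3d_2\le8$ |
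| Local feedback (Theorem 3) | $4d_1+7d_2\le18$ |
| Global feedback (Theorem 3) | $2d_1+5d_2\le12$ |
| Delayed CSIT only [4] | $3d_1+8d_2\le21$ |
| Feedback and delayed CSIT [1], [2] | none |

Each new corner point takes three slots. In the first, Transmitter 1 alone sends six symbols. Receiver 1 then lacks two equations, which two outputs of Receiver 2 can supply. One of these outputs is resent in each remaining slot, together with three fresh symbols. Receiver 1 solves for all four unknowns. Receiver 2 subtracts its own past output and solves for the other three.

With global feedback, Transmitter 1 does the resending and Transmitter 2 contributes two of the fresh symbols. This gives $(8/3,4/3)$. With local feedback, Transmitter 2 does the resending and has only one antenna left. This gives $(10/3,2/3)$.

## V. Conclusions

With delayed CSIT, local and global feedback are equivalent to within a number of bits that depends only on the receive antennas. Without CSIT the equivalence can fail even in DoF, and Corollary 1 identifies exactly when. We do not claim that $\Gamma$ is the smallest possible gap; for static channels, [6] and [7] give smaller ones. Theorems 2 and 3 rely on A2, and Theorem 3 is a DoF statement only.

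## VI. Appendix

### A. Coding Scheme without CSIT: Arbitrary $(M_1,M_2,N_1,N_2)$

Rates are measured in DoF per channel use of the whole scheme. We use the standard fact that a receiver with $N'$ antennas can decode independent messages from the two transmitters at rates $x_1\le M_1$ and $x_2\le M_2$ with $x_1+x_2\le N'$. We also use the following step.

*Overhearing step.* Transmitter $m$ alone sends a Gaussian codeword on $\mu_m$ antennas for a fraction $t$ of the time. For any $0\le f\le(\mu_m-p_m)t$, there is an index of rate $f$, computed from $Y_\ell$ alone, with which Receiver $m$ can decode at rate $p_mt+f$.

To see this for $f>0$, round $\mu_m-p_m$ outputs of Receiver $\ell$ to Gaussian integers during a fraction $f/(\mu_m-p_m)$ of the time. Each rounded output has entropy at most $\log P+O(1)$, so compression gives an index of rate $f$. With this index, channel inversion shows that the mutual information is at least $\mu_m\log P-O(1)$ in these slots. It is at least $p_m\log P-O(1)$ in the other slots of the step.

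*1) Case (a).* Let $(d_1,d_2)$ satisfy (2). If $M_1\le N_2$, then $d_m\le M_m$ and $d_1+d_2\le N_2$, so both receivers can decode both messages.

Otherwise $M_1>N_2$ and $M_2\ge N_1$. With $t_m=d_m/\mu_m$, (2) gives $d_m\le N_m(1-t_\ell)$. Since $\mu_2\ge N_2$, the fraction $t_3=1-t_1-t_2$ is nonnegative.

Run the overhearing step for each user $m$, with fraction $t_m$ and $f_m=d_m-p_mt_m$. Either $f_m=0$, or $p_m=N_m$ and $f_m\le N_mt_3$. In the remaining time, both transmitters send the indices computed from their local feedback. Each receiver subtracts the codeword of the index derived from its own outputs and decodes the other one. This is possible because $M_\ell\ge N_m$.

*2) Case (b).* Let $(d_1,d_2,t)$ satisfy (3)–(5), and put
$$\rho=\min\{d_1,\ N_2(1-t)-d_2\}\ge0,\qquad f=(d_1-\rho-p_1t)^+.$$
Split $W_1$ into a common part of rate $\rho$ and a private part. By (5), the private rate $d_1-\rho$ is at most $\mu_1t$. Send the private part by the overhearing step with parameters $t$ and $f$.

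In the remaining time, Transmitter 1 sends the common part and Transmitter 2 sends $W_2$. A codeword carrying the index is added by Transmitter 1 under global feedback, and by Transmitter 2 under local feedback.

Receiver 2 subtracts the index codeword. It decodes the rest, by (4) and $\rho+d_2\le N_2(1-t)$. If $f=0$, so does Receiver 1.

If $f>0$, then $M_1>N_1=p_1$ and $\rho=N_2(1-t)-d_2$. By (3),
$$\rho+d_2+f=d_1+d_2-N_1t\le N_1(1-t).$$
Under global feedback, Receiver 1 can therefore decode all three streams. Under local feedback it also needs $d_2+f\le M_2(1-t)$, which is exactly (6). It then uses the index to decode the private part. ∎

### B. Converse for Theorem 1

Given a code, let $i$ be uniform on $\{1,\dots,n\}$. Let $Q=\mathbb EX(i)X(i)^\dagger$, and let $\pi_m$ be the law of
$$U_m=(i,W_\ell,Y^{i-1},H^{i-1}),\qquad X_m=X_m(i).$$
This pair is independent of $(H(i),Z(i))$, and $U_m$ determines $X_\ell(i)$. Fano's inequality and the chain rule give
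$$nR_m-o(n)\le I(W_m;Y^n,H^n\mid W_\ell)=nA_m$$
and
$$\begin{aligned}
nR_\ell-o(n)&\le I(W_\ell;Y_\ell^n,H^n)\le nI(U_m;Y_\ell(i)\mid H(i))\\
&=n\big[I(X(i);Y_\ell(i)\mid H(i))-B_m\big]\le n(C_\ell-B_m).
\end{aligned}$$
Hence $\mathcal C^{\rm GFB,d}\subseteq\mathcal O$. ∎

### C. Proof of Theorem 2

Normalize the power to 1, so that link $(j,m)$ has gain $g_{jm}P$. We may replace this gain by $1+g_{jm}P=2^{s_{jm}}$. Doing so is equivalent to adding an independent observation at unit gain, which changes $A_m$, $B_m$ and $C_m$ by $O(1)$.

By the Cauchy–Binet formula, $\det(I+KK^\dagger)$ is the sum of the squared moduli of all minors of $K$, including the empty one. If $K$ is a block row or block column of $H$, each squared minor is a product of gains times a squared minor of $\bar H$. So $\mathbb E\log\det(I+KK^\dagger)$ is within $O(1)$ of the logarithm of the largest such product. Since $Q\preceq2I$, we get $C_m\le c_m+O(1)$. Equality holds up to $O(1)$ for $Q=\operatorname{diag}(I/M_1,I/M_2)$.

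Now take $m=1$ and write $\alpha=2^{s_{11}}$, $\beta=2^{s_{21}}$. The same estimate gives $B_1\le b_1+O(1)$ for every $\pi_1$. It also evaluates $(A_1,B_1)$, up to $O(1)$, for two inputs:

- $X_1\sim\mathcal{CN}(0,I/M_1)$ gives $(a_1+e_1,\ b_1)$;
- $X_1\sim\mathcal{CN}(0,I/(\beta M_1))$ gives $(a_1,\ 0)$.

Let $U_1$ select the first input with probability $t_1$, and treat user 2 in the same way. Theorem 1 then shows that (1) is achievable to within a constant.

For the converse, it suffices to find for each $\pi_1$ a number $t_1\in[0,1]$ with
$$A_1\le a_1+t_1e_1+O(1),\qquad B_1\ge t_1b_1.\tag{9}$$
Write $G=\bar H_{21}$ and $S=\sqrt\beta\,GX_1+Z_2$. Let $\Sigma=\operatorname{Cov}(X_1\mid S,G,U_1)$ and $D=\operatorname{tr}\Sigma$.

**Lemma 1.** $B_1\ge N_2\,\mathbb E\log(1+\beta D)-O(1)$.

*Proof.* Let $f(\cdot\mid G,U_1)$ be the conditional density of $S$, and let $\varphi$ be the density of $Z_2$. Let $X,X'$ be conditionally i.i.d. copies of $X_1$ given $U_1$, independent of $G$, and put $\Delta=X-X'$.

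Two independent draws from the posterior of $X_1$ have mean squared distance $2D$. Jensen's inequality and Bayes' rule therefore give
$$\begin{aligned}
\mathbb E\big[f(S\mid G,U_1)(1+2\beta D)^{N_2}\big]
&\le\mathbb E\Big[(1+\beta|\Delta|^2)^{N_2}\int\varphi(s-\sqrt\beta GX)\,\varphi(s-\sqrt\beta GX')\,ds\Big]\\
&=(2\pi)^{-N_2}\,\mathbb E\big[(1+\beta|\Delta|^2)^{N_2}e^{-\beta|G\Delta|^2/2}\big].
\end{aligned}$$
Given $\Delta\ne0$, the entries of $G\Delta$ are independent, with densities $O(|\Delta|^{-2})$. Hence the right side is $O(1)$. Take logarithms, apply Jensen's inequality again, and use $-\mathbb E\log f=B_1+N_2\log(\pi e)$. ∎

Write $\gamma=\min(\alpha,\beta)=\beta^\theta$ with $\theta\in[0,1]$. The chain rule and the Gaussian entropy bound give
$$A_1-B_1\le\mathbb E\log\det(I+\alpha\bar H_{11}\Sigma\bar H_{11}^\dagger)\le a_1+\mathbb E\log\det(I+\gamma\bar H_{11}\Sigma\bar H_{11}^\dagger).$$
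Let $\Pi=I-G^+G$ be the projection onto $\ker G$. Then
$$\Sigma\preceq2\Pi\Sigma\Pi+2G^+(G\Sigma G^\dagger)G^{+\dagger}.$$
The function $\log\det(I+\cdot)$ is monotone and subadditive on positive semidefinite matrices, so we may treat the two terms separately.

The second term contributes $O(1)$, because $\beta\,\mathbb E\operatorname{tr}(G\Sigma G^\dagger)\le\mathbb E|Z_2|^2=N_2$. After multiplication by $\bar H_{11}$, the first has rank at most $\min(N_1,M_1-k_1)=\mu_1-k_1$. Hence
$$A_1-B_1\le a_1+(\mu_1-k_1)\,\mathbb E\log(1+\gamma D)+O(1).$$
By Hölder's inequality, $1+\gamma D\le(1+\beta D)^\theta(1+D)^{1-\theta}$. Also $\mathbb ED\le1$, and $k_1=N_2$ whenever $\mu_1>k_1$. Lemma 1 now yields
$$A_1\le a_1+\Big(1+\frac{(\mu_1-k_1)\theta}{k_1}\Big)B_1+O(1).$$
The factor in parentheses, multiplied by $b_1$, equals $e_1$. Since $B_1\le b_1+O(1)$, (9) holds with $t_1=\min(1,B_1/b_1)$, or with any $t_1$ if $b_1=0$. ∎

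### D. Converse for the MIMO IC without CSIT

In case (a) of Theorem 3 the converse follows from (2). Assume case (b), and fix a sequence of reliable codes with global feedback. We write $a\lesssim b$ for
$$a\le b+O(n\log\log P)+o(n),$$
where the implied constant depends only on the antenna numbers and the fading law.

#### 1) A conditionally independent copy

Let
$$\omega=(W_1,W_2,Y^n),\qquad V=(W_2,Y_2^n).$$
Because there is no CSIT, $\omega$ determines $X^n$. Let $\omega'$ be a copy of $\omega$ that is conditionally i.i.d. with it given $(V,H^n)$. Primes denote the variables of the copy, with $Z'=Y'-HX'$. Thus $(\omega',H^n)$ has the law of $(\omega,H^n)$, and $V'=V$.

Put $\Delta(i)=X(i)-X'(i)$ and $\sigma_i^2=1+|X(i)|^2$, and define
$$\Lambda=\sum_i\mathbb E\log\sigma_i^2\le n\log(1+2P),\qquad \delta=\sum_i\mathbb E\log(1+|\Delta(i)|^2)\le n\log(1+8P).$$
The parameter $t$ of Theorem 3 will be a limit of $\delta/(n\log P)$.

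If $\xi\in\mathbb C^q$ and $\lambda=\mathbb E\log(1+|\xi|^2)$, then
$$h(\xi)\le q\lambda+\log(1+\lambda)+O(1).\tag{10}$$
This follows by comparison with the density proportional to $(1+|x|^2)^{-q-\eta}$, where $\eta=1/(1+\lambda)$; its normalizing integral is $O(1/\eta)$.

We apply (10) to the outputs at any set $J$ of receive antennas, and to $Y_1-Y_1'=H_1\Delta+Z_1-Z_1'$. Summing over $i$ and using concavity gives
$$\sum_ih(Y_J(i))\lesssim|J|\Lambda,\qquad h(Y_1^n\mid\omega')\lesssim N_1\delta.\tag{11}$$

#### 2) Splitting the channel matrix

A *splitting* divides the rows of $H$ into a matrix $G$ with $q$ rows and the remainder $K=[K_1\ K_2]$, where $K_m$ multiplies $X_m$. It also specifies a matrix $\Psi$ of one of two types.

- *Plain:* $\Psi=0$.
- *Eliminating:* choose $M_2$ pivot rows of $G$, and let $G_0$ be their last $M_2$ columns. Then $\Psi$ acts as $K_2G_0^{-1}$ on the pivot rows and as zero on the other rows of $G$.

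Define
$$F=K-\Psi G,\qquad\Theta=(\Psi,F),\qquad Z_F=Z_K-\Psi Z_G,\qquad Y_F=Y_K-\Psi Y_G=FX+Z_F.$$
The pair $(G,\Theta)$ is equivalent to $H$. For an eliminating splitting $F=[F_1\ 0]$, so $Y_F$ does not involve $X_2$.

For both types,
$$h(G,Z_G\mid\Theta,Z_F)>-\infty.\tag{12}$$
This is immediate for a plain splitting. For an eliminating one, the map $(H,Z)\mapsto(G,Z_G,K_2G_0^{-1},F_1,Z_F)$ is block triangular, with Jacobian $|\det G_0|^{-2(N-q)}$. Its image therefore has finite entropy. The entropy of the last three components is bounded above by (10), and (12) follows.

**Lemma 2.** *For every splitting,*
$$\sum_ih(Y_G(i)\mid X(i),\Theta(i),Z_F(i))\gtrsim q\Lambda,\tag{13}$$
$$h(G^n\mid\omega,\Theta^n)\gtrsim-q\Lambda,\tag{14}$$
$$I(\omega;G^n\mid\omega',\Theta^n)\gtrsim q\delta.\tag{15}$$

*Proof.* The input $X(i)$ is independent of $(H(i),Z(i))$. Given $X(i)=x$, multiply $[G\ Z_G]$ on the right by a unitary matrix with first column $(x,1)/\sigma_i$. This preserves the entropy in (12). The first column of the product is $Y_G/\sigma_i$, and the other columns have bounded second moments. So the conditional entropy of $Y_G/\sigma_i$ is at least $-O(1)$, which proves (13).

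Next, since the messages and $Y^{i-1}$ determine $X(i)$,
$$\begin{aligned}
I(G^n;\omega\mid\Theta^n)&=h(Y^n\mid W_1,W_2,\Theta^n)-nh(Z)\\
&\le\sum_i\big[h(Y_G(i))+h(Z_F)-h(Z)\big]\lesssim q\Lambda.
\end{aligned}\tag{16}$$
By (12), $h(G\mid\Theta)$ is finite, so (14) follows.

Inequality (14) also holds with $\omega'$ in place of $\omega$. To prove (15), it therefore suffices to show, for each time $i$ and each row $g$ of $H(i)$, that
$$h(g\mid\omega,\omega')\le-\mathbb E\log\sigma_i^2-\mathbb E\log(1+|\Delta(i)|^2)+O(1).\tag{17}$$
We drop $i$. Let $y$ and $z$ be the output and noise of this row, and let $\Xi=I+XX^\dagger+\Delta\Delta^\dagger$. The quantity
$$|g|^2+|gX-y|^2+|g\Delta-y+y'|^2=|g|^2+|z|^2+|z-z'|^2$$
has bounded mean. As a quadratic function of $g$, the left side is at least $(g-g_0)\Xi(g-g_0)^\dagger$, where the minimizer $g_0$ depends only on $(\omega,\omega')$. Comparison with a Gaussian density gives
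$$h(g\mid\omega,\omega')\le-\mathbb E\log\det\Xi+O(1).\tag{18}$$

The matrix $\Xi$ is the same for all rows. Its determinant is $1+|X|^2+|\Delta|^2+v^2$, where $v^2=|X|^2|\Delta|^2-|X^\dagger\Delta|^2$. To bound it below, let $g$ now be a row of $H_2$. Then $y=y'$, so $g\Delta=z'-z$ and
$$y\Delta=\big[(gX)\Delta-(g\Delta)X\big]+(z'-z)X+z\Delta.$$
The bracket has norm at most $|g|v$. Indeed, both it and $v$ are unchanged when a multiple of $X$ is subtracted from $\Delta$, and for $\Delta\perp X$ the claim is Bessel's inequality. Applying Cauchy–Schwarz to this identity and to $y=gX+z$ yields
$$|y|^2(1+|\Delta|^2)\le2\big(|g|^2+|z|^2+|z-z'|^2\big)\det\Xi.\tag{19}$$
Given $X$, the variable $y/\sigma$ has a uniformly bounded density, because some coordinate of $(X,1)/\sigma$ has modulus at least $(M+1)^{-1/2}$. Hence $\mathbb E\log|y|^2\ge\mathbb E\log\sigma^2-O(1)$. Together with (18) and (19), this proves (17). ∎

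Taking $G=H$ in (13) gives $h(Y^n\mid W_1,W_2)\gtrsim N\Lambda$. By (11), it follows that
$$h(Y_1^n\mid V)\ge h(Y^n\mid W_1,W_2)-h(Y_2^n)\gtrsim N_1\Lambda.$$
Using (11) once more, we obtain
$$I(W_1,W_2;Y^n)\lesssim0,\qquad I(Y_1^n;\omega'\mid V)\gtrsim N_1(\Lambda-\delta).\tag{20}$$

**Lemma 3.** *For every splitting,*
$$I(W_1;Y^n,\Theta^n\mid W_2)+nR_2\lesssim N_2\Lambda+(N_1-q)\delta.$$

*Proof.* By Fano's inequality and (20),
$$I(V;H^n)\ge I(W_2;H^n\mid Y_2^n)=I(W_2;Y_2^n,H^n)-I(W_2;Y_2^n)\gtrsim nR_2.$$
By (16) with $G=H$, $I(\omega;H^n)\lesssim N\Lambda$. Since $V$ is part of $\omega$, the definition of $\omega'$ gives
$$I(\omega;H^n,\omega'\mid V)=I(\omega;H^n\mid V)\lesssim N\Lambda-nR_2.$$
In particular, every term below is finite. By (20), the chain rule and (15),
$$\begin{aligned}
I(W_1;Y^n,\Theta^n\mid W_2)&\lesssim I(W_1;\Theta^n\mid V,Y_1^n)\le I(\omega;\Theta^n,\omega'\mid V,Y_1^n)\\
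&=I(\omega;H^n,\omega'\mid V)-I(\omega;G^n\mid\omega',\Theta^n)-I(Y_1^n;\Theta^n,\omega'\mid V)\\
&\lesssim N\Lambda-nR_2-q\delta-N_1(\Lambda-\delta).\qquad∎
\end{aligned}$$

#### 3) Proof of (3)–(6)

*Bound (3).* Fano's inequality gives
$$\begin{aligned}
nR_1&\lesssim h(Y_1^n\mid H^n)-\sum_ih(Y_1(i)\mid W_1,Y_1^{i-1},H^n),\\
nR_2&\lesssim I(W_2;Y^n\mid W_1,H^n)\lesssim\sum_ih(Y(i)\mid W_1,Y^{i-1},H^n).
\end{aligned}$$
The conditioning in the second line determines $X_1(i)$. Since $M_2<N_1$, inverting $H_{12}$ shows that $h(Y_2(i)\mid Y_1(i),X_1(i),H(i))\le O(1)$. Adding the two lines and using (11),
$$n(R_1+R_2)\lesssim h(Y_1^n\mid H^n)\lesssim N_1\Lambda.\tag{21}$$

*Bound (4).* We claim that
$$nR_2\lesssim p_2(\Lambda-\delta).\tag{22}$$
If $M_2\ge N_2$, this follows from Lemma 3 with $G=H$.

Otherwise, use the eliminating splitting in which $G$ consists of $M_2$ rows of $H_2$. Given $(W_1,Y^{i-1})$, the pair $(\Theta(i),Y_F(i))$ is equivalent to $(\Theta(i),Z_F(i))$, which is independent of the messages and the past. By (11) and (13),
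$$I(W_2;Y^n,\Theta^n\mid W_1)\le\sum_i\big[h(Y_G(i))-h(Y_G(i)\mid X(i),\Theta(i),Z_F(i))\big]\lesssim0.$$
Thus $I(W_2;Y_2^n,\Theta^n)\lesssim0$, and Fano's inequality gives
$$\begin{aligned}
nR_2&\lesssim I(W_2;G^n\mid Y_2^n,\Theta^n)\lesssim-h(G^n\mid V,\Theta^n)\\
&=-h(G^n\mid\omega,\Theta^n)-I(\omega;G^n\mid V,\Theta^n).
\end{aligned}$$
By the definition of $\omega'$,
$$I(\omega;G^n\mid V,\Theta^n)=I(\omega;G^n,\omega'\mid V,\Theta^n)\ge I(\omega;G^n\mid\omega',\Theta^n).$$
Now (14) and (15), with $q=M_2$, prove (22).

*Bound (5).* Use a plain splitting in which $K$ has $\mu_1$ rows. We claim that $nR_1\lesssim I(W_1;Y^n,\Theta^n\mid W_2)$.

If $\mu_1=N$, this is Fano's inequality. Otherwise $K_1$ is square, and inverting it shows that $h(Y_G(i)\mid Y_K(i),X_2(i),H(i))\le O(1)$. Hence
$$\begin{aligned}
nR_1&\lesssim\sum_ih(Y(i)\mid W_2,Y^{i-1},H^i)\lesssim\sum_ih(Y_K(i)\mid W_2,Y^{i-1},\Theta^i)\\
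&\lesssim\sum_iI(W_1;Y_K(i)\mid W_2,Y^{i-1},\Theta^i)\le I(W_1;Y^n,\Theta^n\mid W_2).
\end{aligned}$$
Lemma 3 with $q=N-\mu_1$ now gives
$$n(R_1+R_2)\lesssim N_2(\Lambda-\delta)+\mu_1\delta.\tag{23}$$

*Bound (6).* Suppose that the feedback is local. Use the eliminating splitting whose pivots are $M_2$ rows of $H_1$, with $G$ consisting of these rows and all of $H_2$. Then $q=M_2+N_2$. Given $\Theta$, the output $Y_1$ is related to the pivot outputs and $Y_F$ by a linear map of determinant one. By (21) and (11),
$$n(R_1+R_2)\lesssim M_2\Lambda+\sum_ih(Y_F(i)\mid Y_1^{i-1},\Theta^i).$$
Under local feedback, $(W_1,Y_1^{i-1})$ determines $X_1(i)$. Since $Y_F=F_1X_1+Z_F$, the last sum equals
$$\sum_iI(W_1;Y_F(i)\mid Y_1^{i-1},\Theta^i)+nh(Z_F\mid\Theta)\lesssim I(W_1;Y_1^n,\Theta^n)\le I(W_1;Y^n,\Theta^n\mid W_2).$$
Lemma 3 therefore gives
$$n(R_1+2R_2)\lesssim(M_2+N_2)(\Lambda-\delta)+N_1\delta.\tag{24}$$

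Finally, substitute $\Lambda\le n\log(1+2P)$ in (21)–(24) and divide by $n\log P$. Let $n\to\infty$ and then $P\to\infty$, along subsequences on which $\delta/(n\log P)$ converges. The limit $t$ lies in $[0,1]$ and is the same in all the inequalities. This proves (3)–(5) for global feedback, and (3)–(6) for local feedback. ∎
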